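\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[letterpaper, left=3cm, right=3cm, top=2.5cm, bottom=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Sch}{{\mathbf{Sch}}}
\newcommand{\SP}{{\mathbf{SmProj}}}
\newcommand{\Ket}{K^{\text{\rm \'et}}}
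\newcommand{\Kh}{\widehat{K}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\inj}{\hookrightarrow}

\begin{document}
\title{Bass' conjecture and integral Tate classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over a finite field of characteristic $p$, the integral
Tate conjecture for $K_0$ forces the $\ell$-adic algebraic and \'etale
$K$-groups of all smooth projective schemes to agree in every
non-negative degree. Combined with Beilinson's conjecture on numerical
equivalence, it therefore implies Bass' finite generation conjecture in
all degrees and dimensions, up to $p$-groups of finite exponent.
\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:Intro}
Many problems about projective modules come down to the torsion in the
Grothendieck group $K_0$. The part of $K_0$ generated by points is now
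well understood over an algebraically closed field. For a smooth
projective variety, the torsion 0-cycles were determined by Roitman
\cite{Roitman} and Milne \cite{Milne}. For a reduced affine algebra $A$
of dimension $d \ge 2$, Krishna \cite{Krishna} proved Murthy's
conjecture that $F^dK_0(A)$ has no torsion.

The rest of $K_0$ behaves very differently over the complex numbers,
where Chow groups modulo a prime can be infinite \cite{Totaro}. Over a
finite field, one expects finiteness for all of $K_0$ and for the higher
$K$-groups. This expectation is the subject of the present paper.

\subsection{Bass' conjecture}
Let $k$ be a finite field of characteristic $p$. The following question
of Bass \cite{Bass} is usually stated as a conjecture.

\begin{ques}[Bass]\label{ques:Bass}
Let $X$ be a regular scheme of finite type over $k$. Are the groups
$K_i(X)$ finitely generated?
\end{ques}

Quillen answered this in dimension at most one (see \cite{Grayson}).
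In higher dimension, there are finiteness theorems for 0-cycles
\cite{KatoSaito}, for torsion cycles of codimension two \cite{CTSS},
and for higher 0-cycles with finite coefficients prime to $p$
\cite{KerzSaito}.

The rational conjectures on cycles give a partial answer. We say that
{\sl the conjectures of Tate and Beilinson hold over $k$} if, for every
smooth projective $k$-scheme $X$, every $n$ and every prime
$\ell \neq p$, algebraic classes span the Galois invariants of
$H^{2n}(X_{\ov{k}}, \Q_\ell(n))$, and numerically trivial elements of
$\CH^n(X)$ are torsion. Geisser \cite{Geisser} and Kahn
\cite{Kahn-1}, \cite[Theorem~5.4]{Kahn-2} showed that the motivic
cohomology groups are then finitely generated up to groups of finite
exponent.

A group of finite exponent can be infinite, however. To go further, one
needs the finiteness of $K_i(X; \Z/\ell)$. The Quillen--Lichtenbaum
theorem gives this for $i \ge \dim(X)$, by comparison with \'etale
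$K$-theory (see \cite{RO}). The range left open grows with the dimension.

\subsection{The integral Tate conjecture for $K_0$}
Fix a prime $\ell \neq p$. Let $\Kh(X)$ be the $\ell$-completion of the
$K$-theory spectrum of $X$ and let $\Ket(X)$ be its $\ell$-adic \'etale
$K$-theory (see \S~\ref{sec:Review}). The group $\Ket_i(X)$ is a finitely
generated $\Z_\ell$-module, built from the groups
$H^{2j-i}(X, \Z_\ell(j))$. Consider the following statement.

\medskip

\noindent
$({\bf T}_\ell)$ \quad {\sl The map
$K_0(X) \otimes \Z_\ell \to \Ket_0(X)$ is surjective for every smooth
projective $k$-scheme $X$.}

\medskip

Rationally, this is the Tate conjecture. Integral versions of this kind,
formulated with $K$-theory, appear in the work of Perry \cite{Perry}.
The integral Tate conjecture for Chow groups is false over finite fields
(see \cite{CTSz}, \cite{PY}, \cite{SS-1} and \cite{Benoist}), because of
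obstructions coming from cohomology operations. We know of no
counterexample to $({\bf T}_\ell)$. For positive results on integral Tate
classes of 1-cycles, see \cite{Schoen} and \cite{TianXu}.

The statement $({\bf T}_\ell)$ asserts only that certain vector bundles
exist. Our main result is that it also determines the relations among
vector bundles, and all higher $K$-groups, after $\ell$-completion
(see \S~\ref{sec:Inj}).

\begin{thm}\label{thm:Main}
The statement $({\bf T}_\ell)$ holds if and only if the map
$\Kh_i(X) \to \Ket_i(X)$ is an isomorphism for every smooth projective
$k$-scheme $X$ and every $i \ge 0$.
\end{thm}

\subsection{Torsion in all codimensions}
Theorem~\ref{thm:Main} removes the dimension from the
Quillen--Lichtenbaum range. It also yields a form of Roitman's theorem
for all of $K$-theory. We write $A\{\ell\}$ for the $\ell$-primary
torsion of an abelian group $A$, and $G_*$ for the $K$-theory of coherent
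sheaves.

\begin{cor}\label{cor:Torsion}
Assume $({\bf T}_\ell)$, and let $N$ be a power of $\ell$.
\begin{enumerate}
\item
If $X$ is smooth and projective over $k$, then
$K_i(X; \Z/N) \to \Ket_i(X; \Z/N)$ is bijective for $i \ge 1$ and
injective for $i = 0$.
\item
If $\ov{X}$ is smooth and projective over $\ov{k}$, then
$K_i(\ov{X})\{\ell\} \simeq \Ket_{i+1}(\ov{X}; \Q_\ell/\Z_\ell)$ for all
$i \ge 0$.
\item
The groups $G_i(X; \Z/N)$ are finite for every scheme $X$ of finite type
over $k$.
\end{enumerate}
\end{cor}

For instance, (2) says that $K_0(\ov{X})$ has no $\ell$-torsion if
$H^*(\ov{X}, \Q_\ell/\Z_\ell)$ vanishes in odd degrees.

\subsection{Finite generation}
We obtain the following answer to Question~\ref{ques:Bass}
(see \S~\ref{sec:Bass}).

\begin{thm}\label{thm:Bass}
Assume that the conjectures of Tate and Beilinson hold over $k$, and that
$({\bf T}_\ell)$ holds for all $\ell \neq p$. Let $X$ be a scheme of
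finite type over $k$ and let $i \ge 0$. Then $G_i(X)$ is the direct sum
of a finitely generated group and a $p$-group of finite exponent.
In particular, the same is true of $K_i(X)$ if $X$ is regular.
\end{thm}

\begin{cor}\label{cor:Chow}
Under the same assumptions, let $X$ be a smooth quasi-projective scheme
over a finitely generated field extension of $k$. Let $n \ge 1$ and put
$m = p \cdot (n-1)!$. Then $\CH^n(X)[1/m]$ is a finitely generated
$\Z[1/m]$-module.
\end{cor}

These results fall short of a proof of Bass' conjecture. We do not prove
$({\bf T}_\ell)$, and we do not know how to deduce it from the rational
Tate conjecture. We also do not prove that the $p$-groups in
Theorem~\ref{thm:Bass} are finite. What we show is that, away from $p$,
the conjecture in all degrees follows from statements about $K_0$ of
smooth projective schemes, and that the only integral statement needed is
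a surjectivity.

\subsection{Roots of line bundles}
The geometric input is the following unconditional result
(see Theorem~\ref{thm:Root}).

\begin{thm}\label{thm:Intro-Root}
Let $R$ be a smooth projective $k$-scheme of dimension $n$, let $L$ be a
line bundle on $R$, and let $\xi \in \Ket_0(R)$ satisfy $[L]\xi = \xi$.
For every $b \ge 1$, there is a smooth projective $k$-scheme $W$ of
dimension at most $2n+1$ and a morphism $g \colon W \to R$ such that
$g^*L$ is a $b$-th power and $\xi \in g_*\Ket_0(W)$.
\end{thm}

Extracting a root of $L$ on a finite cover goes back to Bloch and
Gieseker \cite{BG}. Pulling back to such a cover and pushing forward
multiplies ranks by the degree, and this loses the information modulo
$\ell$. The scheme $W$ retains the class $\xi$ itself. It is a relative
form of the varieties of Godeaux and Serre \cite{Serre}.

Two other lines of work are related to our use of $W$. Hotchkiss
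\cite{Hotchkiss} and de Jong--Perry \cite{dJP} use integral Hodge classes
on gerbes and Severi--Brauer fibrations to study the index of a generic
fiber. Scavia and Suzuki \cite{SS-2} turn failures of surjectivity of the
cycle class map into failures of injectivity over a larger field. We use
the opposite implication, without leaving finite fields.

\subsection{Outline of the proofs}
In \cite{Krishna}, the group $K_0$ of a singular surface is computed from
$K_1$ of its normalization and conductor by a Mayer--Vietoris sequence.
We read such sequences in the other direction, as in \cite{DW}. In
\S~\ref{sec:Sing}, we realize $K_i(X; \Z/N)$ inside $K_0(X \times B)[1/p]$,
where $B$ is a projective scheme glued from smooth pieces in $i$ steps.

Surjectivity in positive degrees is proven in \S~\ref{sec:Surj}. We place
a nodal curve on a Godeaux--Serre surface $S$. This lets us trade a torsion
class in $\Ket_i(X)$ for a class in $\Ket_{i-1}(X \times S)$.

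For injectivity, take a class on $X \times B$ with trivial \'etale
realization. On a projective bundle $Y$ over $X \times B$, it becomes one
coefficient of the Euler class $e$ of a vector bundle. The version of
Theorem~\ref{thm:Intro-Root} over $B$, proven in \S~\ref{sec:Root}, gives
a morphism $f \colon W \to Y$ with two properties. The class $f^*e$ is
highly divisible by $\ell$, and some \'etale $K$-class on $W$ pushes
forward to a class of rank $\pm 1$. If that class is algebraic, the
projection formula shows that $e$ is highly divisible as well.

The scheme $W$ is singular, but it is glued from smooth projective pieces
in only $i$ steps. Algebraicity on $W$ therefore requires injectivity only
in degrees less than $i$. This closes an induction on $i$, which is carried
out in \S~\ref{sec:Inj}. The applications are derived in
\S~\ref{sec:Bass}.

\subsection{Notations}
Throughout, $k$ is a finite field with $q$ elements and characteristic
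$p$, and $\ell \neq p$ is a prime. We write $\Sch_k$ for the category of
separated $k$-schemes of finite type and $\SP_k$ for the subcategory of
smooth projective ones. These need not be geometrically connected.
Products are taken over $k$.

A finite extension $k'/k$ is called {\sl good} if its degree is prime to
$\ell$. The union of the good extensions in $\ov{k}$ is an infinite field.
Hence any construction requiring a general member of a linear system can
be made over a good extension. Pull-back followed by push-forward along
$Y_{k'} \to Y$ is multiplication by $[k':k]$, which is then an
$\ell$-adic unit.

\section{Review of \'etale $K$-theory and some preliminary results}
\label{sec:Review}
This section collects the facts about \'etale $K$-theory that we use, and
proves a lemma about exterior powers.

\subsection{\'Etale $K$-theory}
For $Y \in \Sch_k$, let $K(Y)$ be the non-connective $K$-theory spectrum
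of \cite{TT}. We put
\[
\Kh(Y) = {\rm holim}_\nu \ K(Y)/\ell^\nu, \qquad
\Ket(Y) = L_{K(1)}K(Y),
\]
where the localization is taken at $\ell$. There are maps of ring spectra
$K(Y) \to \Kh(Y) \to \Ket(Y)$. We denote both maps to $\Ket$ by $\cl$.
Let $Q(Y)$ be the cofiber of $\Kh(Y) \to \Ket(Y)$, with homotopy groups
$Q_j(Y)$.

Both $\Kh$ and $\Ket$ are obtained by applying an exact functor to $K$.
They inherit push-forward along projective morphisms of finite
Tor-dimension, the projection formula, Tor-independent base change,
localization and the projective bundle formula.

If $Y$ is regular, then $\Kh_{-1}(Y) = 0$ and
$\Kh_0(Y)/\ell^\nu = K_0(Y)/\ell^\nu$. For any $Y$, the group $\Kh_i(Y)$
is derived $\ell$-complete. By Nakayama's lemma for such groups, it is a
finitely generated $\Z_\ell$-module as soon as $\Kh_i(Y)/\ell$ is finite.

The next statement combines Thomason's descent theorem (\cite{Thomason},
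\cite[\S~11]{TT}; see \cite{CM} for the generality used here) with the
rigidity theorems of Gabber \cite{Gabber} and Suslin \cite{Suslin}.

\begin{thm}\label{thm:Thomason}
On the \'etale site of any $Y \in \Sch_k$, the presheaf $\Ket/\ell^\nu$
is a hypersheaf, and is the limit of its Postnikov tower. Its homotopy
sheaves are $\Z/\ell^\nu(j)$ in degree $2j$ and zero in odd degrees.
If $\sA$ is the \'etale hypersheafification of connective $K$-theory,
then $\sA/\ell^\nu \simeq \tau_{\ge 0}(\Ket/\ell^\nu)$.
\end{thm}

Passing to the limit over $\nu$, we get a filtration $\Fil^j\Ket(Y)$,
natural for pull-backs, with graded pieces $R\Gamma(Y, \Z_\ell(j))[2j]$.
Since $Y$ has finite cohomological dimension, the spectral sequence
\begin{equation}\label{eqn:SS}
H^m(Y, \Z_\ell(j)) \Rightarrow \Ket_{2j-m}(Y)
\end{equation}
has finitely many non-zero terms in each total degree. So the groups
$\Ket_i(Y)$ are finitely generated over $\Z_\ell$. Taking homotopy fibers
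gives compatible spectral sequences for relative $K$-theory and for
$K$-theory with supports.

If $X \in \SP_k$ and $i \ge 1$, then $H^{2j-i}(X, \Z_\ell(j))$ is finite
by the Weil conjectures \cite{Deligne}. Hence $\Ket_i(X)$ is finite.
For a finite field $k'$, we have $\Kh_0(k') = \Ket_0(k') = \Z_\ell$.

We need two more standard facts. First, $K[1/p]$ agrees on $\Sch_k$ with
homotopy $K$-theory with $p$ inverted \cite{Weibel}. It therefore sends
abstract blow-up squares to homotopy Cartesian squares \cite{Cisinski},
and so do $\Kh$, $\Ket$ and $Q$. Second, if $Y$ is projective, then
\begin{equation}\label{eqn:nil}
w^{\dim(Y)+1} = 0 \quad \mbox{for every $w \in K_0(Y)$ of rank zero}
\end{equation}
by \cite[Expos\'e~VI, \S~6]{SGA6}.

\subsection{Exterior powers}
For $w \in K_0(Y)$, write $\lambda_T(w) = \sum_m \lambda^m(w)T^m$.
The following lemma is a quantitative form of the fact that \'etale
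$K$-theory carries exterior power operations (compare \cite{DF}).

\begin{lem}\label{lem:lambda}
Let $Y$ be a projective $k$-scheme and let $r, \mu \ge 1$. There is an
integer $\mu'$ such that every $w \in K_0(Y)$ with
$\cl(w) \in \ell^{\mu'}\Ket_0(Y)$ satisfies
\[
\cl(\lambda_T(w)) \equiv 1 \mod (\ell^\mu, T^{r+1}).
\]
\end{lem}
\begin{proof}
For $U$ \'etale over $Y$, let $\mathcal{M}(U)$ be the union of those
components of $\Omega^\infty(\prod_{m \ge 0}\Ket(U)T^m)$ whose constant
term is $1$. Under multiplication of power series, $\mathcal{M}$ is an
\'etale hypersheaf of grouplike monoids in spaces.

The exterior algebra is a monoidal functor from the groupoid of vector
bundles under $\oplus$ to the groupoid of graded vector bundles under
$\otimes$, and it commutes with pull-back. It defines a map of presheaves
of monoids from the first groupoid to $\mathcal{M}$. This map extends to
the group completion, and then to the hypersheafification. Over a local
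ring, the group completion is the $K$-theory space. The
hypersheafification is therefore $\Omega^\infty\sA$, and we get a group
homomorphism
\[
\pi_0\sA(Y) \to 1 + T\Ket_0(Y)[[T]]
\]
which sends $[E] - [E']$ to $\cl(\lambda_T([E] - [E']))$.

Write $w = [E] - [E']$. By Theorem~\ref{thm:Thomason}, we have
$\pi_0(\sA/\ell^{\mu'})(Y) = \Ket_0(Y; \Z/\ell^{\mu'})$. The hypothesis
thus says that $[E] - [E']$ is divisible by $\ell^{\mu'}$ in
$\pi_0\sA(Y)$. So $\cl(\lambda_T(w))$ is an $\ell^{\mu'}$-th power in
$1 + T\Ket_0(Y)[[T]]$. The image of this group modulo
$(\ell^\mu, T^{r+1})$ is a finite $\ell$-group. We take $\ell^{\mu'}$ to
be its order.
\end{proof}

\section{Higher $K$-groups and singular schemes}\label{sec:Sing}
We now construct the singular schemes which convert higher $K$-groups with
finite coefficients into Grothendieck groups.

\subsection{Test schemes}
Let $C$ be the nodal curve obtained from $\P^1$ by identifying $0$ and
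$\infty$, and let $o$ be its node. The {\sl faces} of $C$ are the maps
$\P^1 \to C$ and $o \to C$. We give them depths $0$ and $1$, respectively.

Let $N > 1$ be a power of $\ell$ and let $\Gamma \subset \P^N$ be the
rational normal curve of degree $N$. Let $M_N$ be the union of two copies
of $\P^N$ glued along $\Gamma$. It is finite over $\P^N$, hence projective.
Its faces are the two copies of $\P^N$, of depth $0$, and $\Gamma$, of
depth $1$.

\begin{defn}\label{defn:test}
A {\sl test scheme of depth $i$} is $B = \Spec(k)$ if $i = 0$, and
$B = M_N \times C^{i-1}$ if $i \ge 1$. A {\sl face} $F \to B$ is a product
of faces of the factors, and its depth $m(F) \le i$ is the sum of their
depths. For a $B$-scheme $Y$, we put $Y_F = Y \times_B F$. We call $Y$
{\sl admissible} if it is projective and every $Y_F$ is smooth over $k$.
\end{defn}

Every face is smooth over $k$, and finite and unramified over $B$.
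A scheme which is smooth and projective over $B$ is admissible.

\begin{lem}\label{lem:faces}
Let $\E$ be one of $K[1/p]$, $\Kh$, $\Ket$ and $Q$, and let $Y \in \Sch_k$
be a $B$-scheme. Then $\E(Y)$ is the homotopy limit of a finite diagram
whose terms are the spectra $\E(Y_F)$ and whose arrows are induced by maps
between faces. It has a finite filtration with graded pieces
$\E(Y_F)[-m(F)]$.
\end{lem}
\begin{proof}
For a $C$-scheme $Y$, descent for the normalization square of $C$
identifies $\E(Y)$ with the homotopy equalizer of the two maps
$0^*, \infty^* \colon \E(Y_{\P^1}) \to \E(Y_o)$. For an $M_N$-scheme $Y$,
with pieces $Y_1$ and $Y_2$ over the two components, descent gives
$\E(Y) \simeq \E(Y_1) \times_{\E(Y_\Gamma)} \E(Y_2)$. We apply these
descriptions to the factors of $B$ one at a time.
\end{proof}

\begin{lem}\label{lem:retract}
Let $X \in \Sch_k$.
\begin{enumerate}
\item
The Mayer--Vietoris boundary
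$\partial \colon K(X)[1/p][-1] \to K(X \times C)[1/p]$ has a retraction.
\item
If $B = M_N \times C^{i-1}$, then $(K(X)/N)[-i]$ is a retract of
$K(X \times B)[1/p]$.
\end{enumerate}
\end{lem}
\begin{proof}
By the projective bundle formula, $K(X \times \P^n)$ is the free
$K(X)$-module on $1, h, \ldots, h^n$, where $h = 1 - [\sO(-1)]$.
The module map $0^* - \infty^* \colon K(X \times \P^1) \to K(X)$ kills this
basis, so it is null. This proves (1).

Restriction from $\P^N$ to $\Gamma \simeq \P^1$ sends $1$ to $1$, sends $h$
to $Nh$, and kills the higher powers of $h$. Hence $K(X \times M_N)[1/p]$
is the fiber of a map $K(X)[1/p]^{2N+2} \to K(X)[1/p]^2$ given by an
integer matrix with elementary divisors $1$ and $N$. This fiber has
$(K(X)/N)[-1]$ as a summand. Together with (1), this proves (2).
\end{proof}

By completing or localizing these splittings, we get compatible splittings
for $\Kh$ and $\Ket$.

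\subsection{$K$-theory of admissible schemes}
Three properties of smooth projective schemes pass to admissible ones.

\begin{lem}\label{lem:adm}
Let $Y$ be admissible over a test scheme of depth $i$.
\begin{enumerate}
\item
If $Q_j(V) = 0$ for all $V \in \SP_k$ and $0 \le j \le i$, then
$\Kh_0(Y) \to \Ket_0(Y)$ is surjective.
\item
If $v \in \Kh_0(Y)$ restricts to a unit of $\Z_\ell$ at every closed point
of $Y$, then $v$ is a unit.
\item
Let $W \subset Y$ be an admissible closed subscheme. Suppose that $W$ is
locally defined by a sequence which is regular on $Y$ and on every $Y_F$.
Then $\Ket(W) \to \Ket(Y) \to \Ket(Y \setminus W)$ is a homotopy fiber
sequence.
\end{enumerate}
\end{lem}
\begin{proof}
Under the hypothesis of (1), Lemma~\ref{lem:faces} gives $Q_0(Y) = 0$.

For (2), we must show that multiplication by $v$ is an equivalence of
$\Kh(Y)$. By Lemma~\ref{lem:faces}, we may assume that $Y$ is smooth.
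Then $v$ is a unit in $\Kh_0(Y)/\ell = K_0(Y)/\ell$ by \eqref{eqn:nil}.
Any element of $1 + \ell\Kh_0(Y)$ acts invertibly on $\Kh(Y)/\ell$, and
hence on the $\ell$-complete spectrum $\Kh(Y)$. So $v$ is a unit.

In (3), the regularity assumptions make all the relevant squares
Tor-independent. The push-forward $\Ket(W) \to \Ket(Y \ {\rm on} \ W)$ is
therefore the limit, over the diagram of Lemma~\ref{lem:faces}, of the maps
$\Ket(W_F) \to \Ket(Y_F \ {\rm on} \ W_F)$. Each of these is an equivalence
by d\'evissage, since $W_F$ and $Y_F$ are regular.
\end{proof}

\section{Surjectivity in positive degrees}\label{sec:Surj}
Let $\epsilon = \partial(1) \in \Ket_{-1}(C)$. We show that modulo $N$,
this class extends to a smooth projective surface.

Let $G$ be a cyclic $\ell$-group with a chosen generator. Gluing the
trivial $G$-torsor on $\P^1$ by this generator gives a $G$-torsor
$\wt{C} \to C$.

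\begin{lem}\label{lem:surface}
There are a good extension $k'/k$ and a smooth projective surface $S$ over
$k'$ containing $C_{k'}$, such that $\wt{C}_{k'}$ extends to a $G$-torsor
on $S$.
\end{lem}
\begin{proof}
The pull-back of a sufficiently ample line bundle on $C$ gives an
equivariant embedding $\wt{C} \subset \P(V)$ for some representation $V$ of
$G$. No non-trivial element of $G$ acts on $V$ as a scalar. So the locus
where $G$ does not act freely on $\P(V^{\oplus 3})$ has codimension at
least three. Let $\Sigma$ be its image in the projective variety
$Y = \P(V^{\oplus 3})/G$. Then $Y \setminus \Sigma$ is smooth, contains
$C$, and carries a $G$-torsor extending $\wt{C}$.

Cut $Y$ by $\dim(Y) - 2$ general hypersurfaces of large degree containing
$C$. The linear system has no base points on $\Sigma$, so the intersection
$S$ misses $\Sigma$. The only singularity of $C$ is a node, so $S$ is a
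smooth surface by \cite[Theorem~7]{AK}.
\end{proof}

\begin{lem}\label{lem:class}
For every power $N$ of $\ell$, there are a good extension $k'/k$, a smooth
projective surface $S \supset C_{k'}$ and a class
$\alpha \in \Ket_{-1}(S; \Z/N)$ whose restriction to $C_{k'}$ is the
reduction of $\epsilon$.
\end{lem}
\begin{proof}
Let $T = \tau_{\le 5}(\Sph/N)$ be the truncated Moore spectrum. Its
homotopy groups are finite $\ell$-groups. For any finite abelian
$\ell$-group $A$, the map
$\varinjlim_m H^*(\Z/\ell^m, A) \to H^*(\Z, A)$ is an isomorphism.
By induction along the Postnikov tower of $T$, so is the map
\[
\varinjlim_m \ T^*(B(\Z/\ell^m)) \to T^*(S^1).
\]
We can thus choose $G = \Z/\ell^m$ and a class $\alpha_0 \in T^1(BG)$ whose
restriction to $S^1$ is the suspension of $1$. Let $S$ be the surface of
Lemma~\ref{lem:surface} for this $G$.

The $G$-torsor on $S$ pulls $\alpha_0$ back to a class of degree $-1$ in
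the sections of the constant sheaf $T$ on $S$. The unit gives a map of
sheaves $T \to \tau_{\le 5}(\Ket/N)$. Since $S$ and $C_{k'}$ have
cohomological dimension at most five, this truncation does not change
$\pi_{-1}$ of the sections of $\Ket/N$ over either of them. We obtain a
class $\alpha \in \Ket_{-1}(S; \Z/N)$.

The classifying map of $\wt{C}$ factors through $S^1 \to BG$. Here the map
from $C$ to $S^1$ is induced by the map of gluing diagrams
\[
(\P^1 \leftarrow \{0, \infty\} \to o) \longrightarrow
(* \leftarrow \{0, \infty\} \to *).
\]
The suspension of $1$ is the Mayer--Vietoris boundary of $1$ for the second
diagram. So $\alpha$ restricts to $\pm\epsilon$, and we adjust the sign.
\end{proof}

\begin{prop}\label{prop:Surj}
Assume $({\bf T}_\ell)$. Then $\Kh_i(X) \to \Ket_i(X)$ is surjective for
all $X \in \SP_k$ and $i \ge 0$.
\end{prop}
\begin{proof}
We use induction on $i$, the case $i = 0$ being the hypothesis. Let
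$i \ge 1$ and $y \in \Ket_i(X)$. This group is finite, so $Ny = 0$ for some
$N = \ell^\nu$ with $\nu \ge 2$. Write $y = \beta(\wt{y})$, where
$\wt{y} \in \Ket_{i+1}(X; \Z/N)$ and $\beta$ is the Bockstein map.

Take $k'$, $S$ and $\alpha$ as in Lemma~\ref{lem:class}. As $\nu \ge 2$,
the spectrum $\Sph/N$ has a unital multiplication. We use it to form
\[
y' = \beta(\wt{y} \times \alpha) \in \Ket_{i-1}(X \times S).
\]
The class $\epsilon$ is integral, so $y'$ restricts on $X_{k'} \times C$ to
$\pm y_{k'} \times \epsilon = \pm\partial(y_{k'})$.

By induction, $y'$ comes from $\Kh_{i-1}(X \times S)$. Restricting a
preimage to $X_{k'} \times C$ and applying the retraction of
Lemma~\ref{lem:retract}(1), we see that $y_{k'}$ comes from
$\Kh_i(X_{k'})$. Since $k'$ is good, push-forward to $X$ completes the
proof.
\end{proof}

\section{Roots of line bundles}\label{sec:Root}
No conjecture is assumed in this section. We fix a test scheme $B$, a
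scheme $R$ of dimension $n$ which is smooth and projective over $B$, and a
line bundle $L$ on $R$.

\subsection{A relative Godeaux--Serre construction}
The case $B = \Spec(k)$ of the next result is
Theorem~\ref{thm:Intro-Root}.

\begin{thm}\label{thm:Root}
Let $\xi \in \Ket_0(R)$ satisfy $(1 - [L])\xi = 0$, and let $b \ge 1$.
There are an admissible $B$-scheme $W$ of dimension at most $2n+1$ and a
local complete intersection morphism $g \colon W \to R$ over $B$, such that
$g^*L$ is a $b$-th power and $\xi \in g_*\Ket_0(W)$.
\end{thm}
\begin{proof}
Put $a = 2n+1$.

\vskip .2cm

{\bf STEP~1}: We construct a scheme $U$ on which $L$ has a $b$-th root, and
which has a compactification with small boundary.

Choose a line bundle $H$ on $R$ such that $H$ and $H \otimes L$ are very
ample over $k$. Embed $R \times \P^a$ in a projective space $\Lambda_0$ by
$(H \otimes L) \boxtimes \sO(b)$, and in a projective space $\Lambda_1$ by
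$H \boxtimes \sO(b)$. Regard $\Lambda_0$ and $\Lambda_1$ as disjoint linear
subspaces spanning a projective space $\P^M$.

The blow-up of $\P^M$ along $\Lambda_0 \amalg \Lambda_1$ is a $\P^1$-bundle
over $\Lambda_0 \times \Lambda_1$. Its two exceptional divisors are
disjoint sections, with normal bundles $\sO(1,-1)^{\pm 1}$. The line bundle
$\sO(1,-1)$ is trivial on their complement, which is
$\P^M \setminus (\Lambda_0 \amalg \Lambda_1)$.

We restrict this bundle along the closed immersion
\[
R \times \P^a \times \P^a \inj \Lambda_0 \times \Lambda_1, \qquad
(x, y_0, y_1) \mapsto ((x, y_0), (x, y_1)).
\]
Call the result $P$, let $D = D_0 \amalg D_1$ be the union of the two
sections, and put $U = P \setminus D$. The scheme $P$ is smooth and
projective over $R$ of relative dimension $2a+1$. The bundle $\sO(1,-1)$
restricts to $L \boxtimes \sO(b) \boxtimes \sO(-b)$. Hence $L$ becomes a
$b$-th power on $U$.

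Let $\ov{U}$ be the image of $P$ in $\P^M$. It contains $U$ as an open
subscheme, and the preimage of $\ov{U} \setminus U$ in $P$ is $D$. The set
$\ov{U} \setminus U$ consists of the two copies of $R \times \P^a$. Thus
\[
\dim(\ov{U}) = n + 2a + 1, \qquad \dim(\ov{U} \setminus U) = n + a.
\]

\vskip .2cm

{\bf STEP~2}: Let $W$ be the intersection of $\ov{U}$ with
$c = n + a + 1$ general hyperplanes. It misses $\ov{U} \setminus U$, so it
is a projective subscheme of $U$ of dimension at most $a$. General
hyperplanes avoid associated points, so the $c$ equations form a regular
sequence on $U$ and on each $U_F$. The scheme $U_F$ is smooth and the map
$U_F \to \P^M$ is unramified. Hence $W_F$ is smooth by Bertini's theorem
\cite[Th\'eor\`eme~6.3]{Jouanolou}.

It follows that $W$ is admissible, that $g \colon W \to R$ is a local
complete intersection morphism, and that $g^*L$ is a $b$-th power.
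The hyperplanes are defined over a good extension $k'$, and we replace $k$
by $k'$ in the rest of the proof. This is harmless, since $\xi_{k'}$ pushes
forward to a unit multiple of $\xi$.

\vskip .2cm

{\bf STEP~3}: Fix a rational point of $\P^a \times \P^a$, and let
$S \subset D_0$ be the copy of $R$ lying over it. Let $\eta$ be the
push-forward of $\xi$ to $\Ket_0(P \ {\rm on} \ S)$.

The conormal bundle of $D_0$ in $P$ restricts to $L^{\pm 1}$ on $S$.
By the self-intersection formula for the Cartier divisor $D_0$, the
restriction of $\eta$ to $\Ket_0(D \ {\rm on} \ S)$ is the push-forward of
$(1 - [L^{\pm 1}])\xi$. This class is zero. So $\eta$ lifts to a class
$\wt{\eta}$ in $\pi_0$ of the homotopy fiber of
$\Ket(P \ {\rm on} \ S) \to \Ket(D \ {\rm on} \ S)$.

The spectral sequence \eqref{eqn:SS} for this fiber involves the groups
$H^m_S(P, D; \Z_\ell(j))$. Now $S$ is a section of the smooth morphisms
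$D_0 \to R$ and $P \to R$, of relative dimensions $2a$ and $2a+1$.
By relative purity \cite[Expos\'e~XVI]{SGA4}, we have $H^m_S(D) = 0$ for
$m < 4a$ and $H^m_S(P) = 0$ for $m < 4a+2$. Therefore
\begin{equation}\label{eqn:low}
H^m_S(P, D; \Z_\ell(j)) = 0 \quad \mbox{for } m \le 4a.
\end{equation}
Only the terms with $m = 2j$ contribute to $\pi_0$. We conclude that
$\wt{\eta}$ lies in $\Fil^{2a+1}$.

\vskip .2cm

{\bf STEP~4}: Let $u \colon U \setminus W \to \ov{U} \setminus W$ be the
inclusion. By proper base change for
$P \setminus W \to \ov{U} \setminus W$, we have
\[
H^m(P \setminus W, D; \Z_\ell(j)) \simeq
H^m(\ov{U} \setminus W, u_!\Z_\ell(j)).
\]
The scheme $\ov{U} \setminus W$ is covered by $c$ affine open subsets.
By Artin's theorem \cite[Expos\'e~XIV]{SGA4}, each intersection of these
has cohomological dimension at most $\dim(\ov{U}) + 1$, since $k$ has
cohomological dimension one. The cohomological dimension of
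$\ov{U} \setminus W$ is therefore at most
\[
\dim(\ov{U}) + c = 2n + 3a + 2 = 4a + 1.
\]
This gives
\begin{equation}\label{eqn:high}
H^m(P \setminus W, D; \Z_\ell(j)) = 0 \quad \mbox{for } m \ge 4a+2,
\end{equation}
so that $\Fil^{2a+1}\Ket_0(P \setminus W, D) = 0$.

Forgetting supports and restricting to $P \setminus W$ preserve the
filtration. By \eqref{eqn:low} and \eqref{eqn:high}, the class $\wt{\eta}$
maps to zero in $\Ket_0(P \setminus W, D)$. Hence the image of $\eta$ in
$\Ket_0(P)$ vanishes on $P \setminus W$. By Lemma~\ref{lem:adm}(3), this
image is the push-forward of a class $x \in \Ket_0(W)$. Pushing forward to
$R$, we get $g_*x = \xi$.
\end{proof}

\subsection{Approximately invariant classes}
An element of $\Kh_0$ is only a limit of classes of vector bundles.
For this reason, we need to relax the hypothesis of
Theorem~\ref{thm:Root}.

\begin{cor}\label{cor:Root}
For all $n$ and $\nu$, there is an integer $\mu = \mu(n, \nu)$, independent
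of $B$, $R$ and $L$, with the following property. Let $\xi \in \Ket_0(R)$
satisfy $(1 - [L])\xi \in \ell^\mu\Ket_0(R)$. Then there are an admissible
$B$-scheme $W$ and a local complete intersection morphism
$g \colon W \to R$ over $B$, such that
\[
1 - [g^*L] \in \ell^\nu K_0(W) \quad \mbox{and} \quad
\xi \in g_*\Ket_0(W).
\]
\end{cor}
\begin{proof}
Choose a power $b$ of $\ell$ such that $\ell^\nu$ divides $\binom{b}{m}$
for $1 \le m \le 4n+3$. In the ring $\Z[1/\ell][T]/(T^{n+2})$, put
$\sigma = (1+T)^{-1/b} - 1$. This element is nilpotent and has no constant
term. Choose $\mu$ so large that all powers of $\sigma$ lie in the
$\Z[T]$-submodule
\[
A = \Z \oplus \bigoplus_{m=0}^{n} \Z \cdot \ell^{-\mu}T^{m+1}.
\]

Let $s = [L] - 1$ and write $s\xi = \ell^\mu\zeta$. Define an additive map
$\psi \colon A \to \Ket_0(R)$ by
\[
\psi(1) = \xi, \qquad \psi(\ell^{-\mu}T^{m+1}) = s^m\zeta
\quad (0 \le m \le n).
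\]
As $s^{n+1} = 0$ by \eqref{eqn:nil}, we have $\psi(Tf) = s\psi(f)$ for all
$f \in A$.

Put $R' = R \times \P^{n+1}$ and $y = [\sO(1)] - 1$. The Euler pairing on
$K_0(\P^{n+1}) = \Z[y]/(y^{n+2})$ is unimodular. So a class
$\xi' \in \Ket_0(R')$ is determined by the elements $\pr_*(y^m\xi')$ for
$0 \le m \le n+1$, and these can be prescribed freely. We define $\xi'$ by
$\pr_*(y^m\xi') = \psi(\sigma^m)$. Since $\sigma^{n+2} = 0$, it follows that
\[
\pr_*(f(s,y)\xi') = \psi(f(T, \sigma))
\]
for every integral polynomial $f$ in two variables. In particular,
$\pr_*\xi' = \xi$.

Let $L' = L \boxtimes \sO(b)$. The identity $(1+T)(1+\sigma)^b = 1$ gives
$\pr_*(y^m([L'] - 1)\xi') = 0$ for all $m$. Hence $(1 - [L'])\xi' = 0$.

We now apply Theorem~\ref{thm:Root} to $R'$, $L'$ and $\xi'$, and compose
with $\pr$. We obtain $g \colon W \to R$ with $\dim(W) \le 4n+3$ and
$\xi \in g_*\Ket_0(W)$. On $W$, the bundle $L'$ is a $b$-th power, and so
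$g^*L \simeq J^{b}$ for a line bundle $J$. By \eqref{eqn:nil},
\[
[g^*L] - 1 = \sum_{m=1}^{4n+3}\binom{b}{m}([J]-1)^m \in \ell^\nu K_0(W).
\qedhere
\]
\end{proof}

\section{Proof of the comparison theorem}\label{sec:Inj}
We first use Euler classes to pass from line bundles to arbitrary elements
of $K_0$. We then prove Theorem~\ref{thm:Main} by induction on the degree.

\subsection{Divisibility of \'etale trivial classes}

\begin{prop}\label{prop:Div}
Let $i \ge 0$, and assume that $Q_j(V) = 0$ for all $V \in \SP_k$ and
$0 \le j \le i$. Let $X \in \SP_k$, let $B$ be a test scheme of depth $i$,
and put $Z = X \times B$. For every $\nu$, there is an integer $\mu'$ with
the following property. If $w \in K_0(Z)$ has rank zero and
$\cl(w) \in \ell^{\mu'}\Ket_0(Z)$, then the image of $w$ in $\Kh_0(Z)$ is
divisible by $\ell^\nu$.
\end{prop}
\begin{proof}
Put $r = \dim(Z) + 1$ and $n = \dim(Z) + 2r - 2$. Let $\mu = \mu(n, \nu)$
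be as in Corollary~\ref{cor:Root}, and let $\mu'$ be given by
Lemma~\ref{lem:lambda} for $Z$, $r$ and $\mu$. For $w$ as in the statement,
we then have
\begin{equation}\label{eqn:cong}
\cl(\lambda_T(w)) \equiv 1 \mod (\ell^\mu, T^{r+1}).
\end{equation}
Only this congruence is used below. It persists over any good extension,
and the conclusion descends from a good extension. So we may pass to one.

Write $w = [E_1] - [E'_1]$ with bundles of the same constant rank
$r_1 \ge r$. Choose a line bundle $H$ such that $E_1 \otimes H$ and
$E'_1 \otimes H$ are globally generated. Since $r > \dim(Z)$, general
sections give each of them a trivial subbundle of rank $r_1 - r$.
Dividing by these and twisting back, we get $w = [E] - [E']$ with $E$ and
$E'$ of rank $r$.

Let $Y \to Z$ be the bundle of lines in $E'$, with tautological line bundle
$J \subset E'_Y$. Put $t = [J^{-1}]$ and $\sE = E_Y \otimes J^{-1}$.
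The bundle $E'_Y \otimes J^{-1}$ has a trivial line subbundle, so
$\lambda_{-1}(E'_Y \otimes J^{-1}) = 0$. Hence the class
$e = \lambda_{-1}(\sE) \in K_0(Y)$ satisfies
\begin{equation}\label{eqn:Euler}
e = \sum_{m=1}^{r}(-1)^m\big([\wedge^mE] - [\wedge^mE']\big)t^m.
\end{equation}
Since $\lambda_T(E) = \lambda_T(w)\lambda_T(E')$, it follows from
\eqref{eqn:cong} that $\cl(e) \in \ell^\mu\Ket_0(Y)$.

Next, let $\rho \colon R \to Y$ be the bundle of lines in $\sE$, with
tautological line bundle $L$. The scheme $R$ is smooth and projective over
$B$, and has dimension $n$. Put $\xi = \lambda_{-1}(\rho^*\sE/L)$. Then
\begin{equation}\label{eqn:factor}
(1 - [L])\xi = \rho^*e.
\end{equation}
On a fiber of $\rho$, the dual of $\xi$ is the class of the Koszul complex
of a rational point. Hence $\rho_*\xi$ has rank $(-1)^{r-1}$.

By \eqref{eqn:factor}, Corollary~\ref{cor:Root} applies to $\cl(\xi)$.
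It gives an admissible scheme $W$, a morphism $g \colon W \to R$ and a class
$x \in \Ket_0(W)$ with $g_*x = \cl(\xi)$. Put $f = \rho \circ g$. Using
\eqref{eqn:factor} again, we get $f^*e \in \ell^\nu K_0(W)$.

By Lemma~\ref{lem:adm}(1), we have $x = \cl(u)$ for some $u \in \Kh_0(W)$.
The class $v = f_*u \in \Kh_0(Y)$ has the same \'etale realization as
$\rho_*\xi$. It therefore restricts to $\pm 1$ at every closed point, and
is a unit by Lemma~\ref{lem:adm}(2). The projection formula gives
\[
e \cdot v = f_*(f^*e \cdot u) \in \ell^\nu\Kh_0(Y).
\]
So $e \in \ell^\nu\Kh_0(Y)$. Finally, $\Kh_0(Y)$ is a free
$\Kh_0(Z)$-module with basis $t, \ldots, t^r$, and the coefficient of $t$
in \eqref{eqn:Euler} is $-w$. We conclude that $w \in \ell^\nu\Kh_0(Z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}
If $\Kh_0(X) \to \Ket_0(X)$ is surjective, then so is
$K_0(X)/\ell \to \Ket_0(X)/\ell$. Nakayama's lemma gives the `if' part.

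Assume now that $({\bf T}_\ell)$ holds. By Proposition~\ref{prop:Surj}, the
maps $\Kh_i(X) \to \Ket_i(X)$ are surjective for $i \ge 0$. We prove that
they are injective by induction on $i$, for all $X \in \SP_k$ at once.
We may assume that $X$ is connected.

Injectivity holds in degree $-1$, since $\Kh_{-1}$ vanishes on $\SP_k$.
Suppose that it holds in degrees $-1, \ldots, i-1$. Together with
surjectivity, this gives $Q_j(V) = 0$ for all $V \in \SP_k$ and
$0 \le j \le i$. So Proposition~\ref{prop:Div} applies to test schemes of
depth $i$.

Let $i = 0$. Fix $\nu$ and take $\mu' \ge \nu$ as in
Proposition~\ref{prop:Div} for $Z = X$. Let $z \in \Kh_0(X)$ satisfy
$\cl(z) \in \ell^{\mu'}\Ket_0(X)$. Choose $w \in K_0(X)$ congruent to $z$
modulo $\ell^{\mu'}$. The rank of $w$ is divisible by $\ell^{\mu'}$, so we
can arrange that it is zero. The proposition now gives
$z \in \ell^\nu\Kh_0(X)$.

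Taking $\nu = 1$, we see that $\Kh_0(X)/\ell$ is finite. So $\Kh_0(X)$ is
finitely generated over $\Z_\ell$. Letting $\nu$ grow, we see that the
kernel of $\cl$ lies in $\bigcap_\nu\ell^\nu\Kh_0(X) = 0$.

Let $i \ge 1$. We claim that
\begin{equation}\label{eqn:modN}
K_i(X; \Z/N) \to \Ket_i(X; \Z/N)
\end{equation}
is injective for every power $N > 1$ of $\ell$. Let $z$ be in the kernel,
and put $Z = X \times M_N \times C^{i-1}$. By Lemma~\ref{lem:retract}(2),
the class $z$ defines an element of $K_0(Z)[1/p]$. After multiplying $z$ by
a power of $p$, we may assume that this element comes from some
$w \in K_0(Z)$. The class $w$ is torsion, hence of rank zero, and
$\cl(w) = 0$.

By Proposition~\ref{prop:Div}, the image of $w$ in $\Kh_0(Z)$ is divisible
by every power of $\ell$. Applying the completed retraction, we find that
$z$ is divisible by every power of $\ell$ in $K_i(X; \Z/N)$. This group is
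killed by $N^2$, so $z = 0$. The claim follows.

The group $\Kh_i(X)/N$ embeds in $K_i(X; \Z/N)$. So the injectivity of
\eqref{eqn:modN} shows that $\Kh_i(X)/N$ embeds in the finite group
$\Ket_i(X)/N$ for every $N$. Hence $\Kh_i(X)$ is finitely generated over
$\Z_\ell$ and injects into $\Ket_i(X)$. The induction is complete.
\hfill $\square$

\section{Finiteness theorems}\label{sec:Bass}
It remains to prove Corollary~\ref{cor:Torsion}, Theorem~\ref{thm:Bass}
and Corollary~\ref{cor:Chow}. To pass from smooth projective schemes to
arbitrary ones, we use Gabber's alteration theorem
\cite[Expos\'e~X, Theorem~2.1]{ILO} in the following form.

\begin{thm}[Gabber]\label{thm:Gabber}
Let $X$ be an integral $k$-scheme of finite type and let $\ell \neq p$ be a
prime. There are a smooth dense open subset $U \subset X$, an open subset
$U'$ of a smooth projective $k$-scheme of dimension $\dim(X)$, and a finite
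morphism $\pi \colon U' \to U$ such that $\pi_*\sO_{U'}$ is free of rank
prime to $\ell$.
\end{thm}

For such a morphism, $\pi_*\pi^*$ is multiplication by $\deg(\pi)$ on
$K(U)$.

\subsection{Proof of Corollary~\ref{cor:Torsion}}
By Theorem~\ref{thm:Main}, we have $Q_j(X) = 0$ for $X \in \SP_k$ and
$j \ge 0$. So $\pi_j(Q(X)/N) = 0$ for $j \ge 1$, which is (1).

For (2), let $X$ be a model of $\ov{X}$ over a finite extension of $k$.
The group $K_{i+1}(X)/\ell^\nu$ embeds in $\Kh_{i+1}(X)/\ell^\nu$, and
$\Kh_{i+1}(X) \simeq \Ket_{i+1}(X)$ is finite. Hence the divisible group
$K_{i+1}(X) \otimes \Q_\ell/\Z_\ell$ has finite exponent, and is zero.
The universal coefficient sequence and (1) give
\[
K_i(X)\{\ell\} \simeq K_{i+1}(X; \Q_\ell/\Z_\ell) \simeq
\Ket_{i+1}(X; \Q_\ell/\Z_\ell).
\]
We take the direct limit over the finite extensions of the base field.

We prove (3) by induction on $d = \dim(X)$. By localization, d\'evissage
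and the induction hypothesis, the assertion for a $d$-dimensional scheme
is equivalent to the assertion for any dense open subset of its reduction.
So we may assume that $X$ is integral, and replace it by the scheme $U$ of
Theorem~\ref{thm:Gabber}. The assertion holds for $U'$ by (1) and the same
equivalence. Since $\deg(\pi)$ is prime to $\ell$, the group
$K_i(U; \Z/N)$ embeds in $K_i(U'; \Z/N)$.
\hfill $\square$

\subsection{Proof of Theorem~\ref{thm:Bass}}
The next lemma is due to Geisser and Kahn (see \cite{Geisser},
\cite{Kahn-1} and \cite{Kahn-2}). We include the short argument.

\begin{lem}\label{lem:exponent}
Assume the conjectures of Tate and Beilinson over $k$, and let
$X \in \SP_k$. Then the torsion subgroup of $K_i(X)$ has finite exponent,
and the quotient by it is finitely generated.
\end{lem}
\begin{proof}
We may assume that $X$ is connected of dimension $d$. By the motivic
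spectral sequence \cite{FS}, it suffices to prove the same for the higher
Chow groups $\CH^n(X,i)$.

By Beilinson's conjecture, $\CH^n(X)$ modulo torsion is finitely generated,
and the intersection pairing with $\CH^{d-n}(X)$ is rationally perfect.
Choose dual bases $a_s \in \CH^{d-n}(X)_\Q$ and $b_s \in \CH^n(X)_\Q$.
The algebra of correspondences $\CH^d(X \times X)_\Q$ is semisimple by
\cite{Jannsen}, and the Frobenius $\phi$ is central in it. So the minimal
polynomial of $\phi$ has simple roots. Remove from it the factor $T - q^n$,
if this occurs, and call the result $f(T)$. Then $f(q^n) \neq 0$.

On the cohomology of $X_{\ov{k}}$, the correspondence $f(\phi)/f(q^n)$ is
the projector onto the $q^n$-eigenspace of $\phi$. By the Weil conjectures
and the Tate conjecture, so is $\sum_s a_s \times b_s$. These two
correspondences are therefore equal in $\CH^d(X \times X)_\Q$. After
clearing denominators and torsion, we get an integral identity
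\[
f_1(\phi) = \sum_s a'_s \times b'_s,
\]
with $f_1 \in \Z[T]$, $f_1(q^n) \neq 0$, $a'_s \in \CH^{d-n}(X)$ and
$b'_s \in \CH^n(X)$.

Frobenius acts on $\CH^n(X,i)$ as $q^n$ (see \cite{GL}). The right hand side
acts through a sum of copies of $\CH^0(k,i)$, which is $\Z$ for $i = 0$ and
zero otherwise. Hence $f_1(q^n)$ kills $\CH^n(X,i)$ for $i > 0$, and kills
the torsion of $\CH^n(X)$.
\end{proof}

Let $\mathcal{C}$ be the class of abelian groups $A$ such that $p^mA$ is
finitely generated for some $m$. It is closed under subgroups, quotients and
extensions. Its members are exactly the direct sums of a finitely generated
group and a $p$-group of finite exponent. We must show that
$G_i(X) \in \mathcal{C}$.

Suppose first that $X \in \SP_k$. By Lemma~\ref{lem:exponent}, the torsion
subgroup of $K_i(X)$ is a direct summand of finite exponent, with finitely
generated complement. By Corollary~\ref{cor:Torsion}, the group
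$K_i(X)/\ell$ is finite for every $\ell \neq p$. Hence the prime-to-$p$
torsion of $K_i(X)$ is finite, and $K_i(X) \in \mathcal{C}$.

In general, we use induction on $d = \dim(X)$. As in the proof of
Corollary~\ref{cor:Torsion}(3), we may assume that $X$ is integral and
shrink it freely. We also know the assertion for open subsets of
$d$-dimensional smooth projective schemes.

Apply Theorem~\ref{thm:Gabber} to one prime, and then to each prime other
than $p$ which divides the resulting degree. After shrinking $X$, we get
finitely many morphisms $\pi_s \colon U'_s \to X$ as in that theorem, such
that the greatest common divisor of their degrees is a power $p^m$. Then
$p^mK_i(X)$ lies in the image of $\bigoplus_s K_i(U'_s) \in \mathcal{C}$.
It follows that $G_i(X) = K_i(X)$ belongs to $\mathcal{C}$.
\hfill $\square$

\subsection{Proof of Corollary~\ref{cor:Chow}}
We can realize $X$ as the generic fiber of a morphism $\mathcal{X} \to V$
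of smooth quasi-projective $k$-schemes, with $V$ integral. The restriction
$\CH^n(\mathcal{X}) \to \CH^n(X)$ is surjective. The group
$\CH^n(\mathcal{X})$ maps onto the $n$-th graded piece of the coniveau
filtration of $K_0(\mathcal{X})$, with kernel killed by $(n-1)!$
(see \cite[Example~15.3.6]{Fulton}). The corollary now follows from
Theorem~\ref{thm:Bass}.
\hfill $\square$

\end{document}
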